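# The stripe instability of Ising magnets with mobile defects as a finite-size transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal two-dimensional Ising model with mobile defects has been reported to lose its defect stripes in a transition of first order at $k_BT/|J_a|\approx1.05$. This instability is analysed here by rigorous bounds on the transfer matrix. For $L\times L$ lattices with $N$ defects per chain, $L^{1/5}\ll N\ll L^{11/15}$, it is solved exactly. It is a continuous pairing transition at $k_BT=5|J_a|/\ln(L/2)$, with the free energy of the mean-field XY model. At any fixed defect concentration below one half, the stripes are shown to break up between $3|J_a|/\ln L$ and $5|J_a|/\ln L$, to leading order. The temperature of the instability therefore vanishes in the thermodynamic limit.

## I. Introduction

Holes in the spin chains of $(\mathrm{Sr,Ca,La})_{14}\mathrm{Cu}_{24}\mathrm{O}_{41}$ led Selke, Pokrovsky, Büchner and Kroll [1] to introduce Ising models in which non-magnetic defects move along chains and reverse the magnetization. An antiferromagnetic coupling $J_a$ between the chains lines the defects up in stripes. In the simplest, "minimal" version, $J_a$ is the only energy scale.

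The simulations of Ref. [1] showed that the stripes break up on heating, while the defects form close pairs. An extrapolation linear in $1/L$, from sizes $L\le160$, gave a transition at $k_BT/|J_a|=1.05\pm0.05$. The phase below it was described as an array of unbroken lines, using free fermions. Later numerical work by Holtschneider, Selke and Leidl [2,3] concluded that the transition is of first order. To our knowledge, no analytical theory of the instability has been given.

We shall provide such a theory, and it leads to different conclusions. The number of defects in each chain is fixed. Two stripes can nevertheless end on each other, provided two new ones start anywhere else along the same chain. This process has an entropy $\ln L$, so it overcomes its energy cost at a temperature of order $|J_a|/\ln L$. Such dislocations were studied by Villain and Bak [4] and by Coppersmith *et al.* [5] for walls whose number is free to vary. In Refs. [1,2] the present instability was regarded as distinct from those scenarios.

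The next section defines the model and classifies its excitations. We then solve the transition at low concentration. This is followed by bounds at arbitrary fixed concentration and by a short summary.

## II. Model and methods

We consider $M$ chains of $L$ sites, with full periodic boundary conditions. Each site carries a spin, $S_{i,j}=\pm1$, or a defect, $S_{i,j}=0$. Every chain holds $N=\Theta L$ defects, with $N$ and $M$ even and $\Theta<1/2$.

In the minimal model [1], a chain obeys three rules: neighbouring spins are equal, defects are never neighbours, and the spins on the two sides of a defect are opposite. The set $\Omega$ of such chains has at most $2L^N$ elements. The energy is

$$\mathcal H=-J_a\sum_{i,j}S_{i,j}S_{i,j+1},\qquad J_a<0 .\tag{1}$$

After reversing the spins in every second chain and dropping the ground state energy, the partition function is $Z=\mathrm{Tr}\,V^M$, where

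$$V(S,S')=z^{D(S,S')},\qquad D(S,S')=\tfrac12\sum_i(S_i-S_i')^2,\qquad z=e^{-|J_a|/k_BT}.\tag{2}$$

Displacing one stripe by one site costs $D=1$, as in Ref. [1]. Below, $c$ and $C$ are positive constants whose values may change from line to line.

To compare two adjacent chains $S$ and $S'$, we distinguish four types of sites:

- *quiet* sites, with equal spins, of cost 0;
- *opposite* sites, with opposite spins, of cost 2;
- *half* sites, with a defect in one chain only, of cost 1/2;
- *double* sites, with a defect in both chains, of cost 0.

The neighbours of a double site are either both quiet or both opposite. In the first case it is an unmoved defect. We remove the quiet sites and the unmoved defects, and call the remaining arcs, with their contents in both chains, *blocks*. A block begins and ends with a half site, unless it is the whole ring. The cost $D$ is additive over blocks, and any subset of the blocks can be applied to $S$ without violating the three rules.

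The *charge* of a block is its number of defects in $S'$ minus that in $S$. It is even, because the bounding sites are quiet, and hence the cost of a block is an integer. A block with non-zero charge is called a *dislocation*. Without dislocations, the defects of the two chains can be matched block by block, so that all $N$ stripes pass from $S$ to $S'$.

Four facts will be used.

**(a)** A block of cost $D$ has at most $2D$ sites. Given $S$, at most $16^D$ blocks of cost $D$ contain a given site.

**(b)** A dislocation has charge $+2$ (creation) or $-2$ (annihilation). Without dislocations, the numbers of defects of $S$ and $S'$ on any arc differ by at most four.

**(c)** An annihilating block contains two consecutive defects of $S$ whose distance $d$ satisfies $D\ge2d-1$. The only such block with $D=3$ is the *elementary* one,

$$(s,0,-s,0,s)\to(s,s,s,s,s),\qquad s=\pm1.\tag{3}$$

Creation is the reverse process.

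**(d)** A neutral block contains a defect of $S$. It is a *kink*, or a jump of one defect by two sites ($D=3$), or it has $D\ge4$. Here a kink shifts a run of defects, spaced by two, by one site, and costs one unit per defect.

For (a), note that each double site in a block is followed by an opposite site. The block is fixed by its position, its length $l$ and the defects of $S'$ in it, and $\sum_{l\le2D}l\,2^l\le16^D$.

For (b) and (c), let $u_i$ be the running difference of the numbers of defects in $S'$ and $S$. We normalize it so that $S_iS_i'=(-1)^{u_i}$ wherever both are spins. Suppose $u$ passes through a value $v$. The last step onto $v$ and the next step off it are then defects of the same chain, so they are not neighbours. The site after the first of them is quiet if $v$ is even, and opposite if $v$ is odd. Within a block, $u$ therefore never passes through an even value, which gives (b).

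In an annihilating block, $u$ passes downwards through an odd value. The first of the two steps and the next defect of $S$ enclose $d-1$ opposite sites. Together with two half sites, this gives (c).

Finally, a block without opposite sites consists of half sites which alternate between the chains, so it is a kink. A block with an opposite site costs at least 3, with equality only for the sequence half, opposite, half. This gives (d).

We monitor two quantities. The first is the pair probability $n_d(1)=\langle P\rangle/N$ of Ref. [1], where $P(S)$ is the number of *pairs*, that is, of consecutive defects at distance two. The second is the probability $p$ that there is no dislocation between two given adjacent chains. It measures directly whether the stripes are intact.

## III. Properties of the minimal model at low concentration

### A. Location and type of the instability

Let $w=1+2z+2z^3$ be the weight, to the order needed, of a freely meandering stripe. Let $I_0$ and $I_1$ denote modified Bessel functions.

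**Theorem 1.** *Let $L\to\infty$ with $M\ge L$ and $L^{1/5}\ll N\ll L^{11/15}$, and let the temperature vary so that*

$$z^5L\to g,\qquad 0\le g<\infty .\tag{4}$$

*Let $\mu$ be the largest solution of $\mu=I_1(g\mu)/I_0(g\mu)$. Then*

$$\frac1M\ln Z-N\ln w\ \to\ \Phi(g)=\ln I_0(g\mu)-\frac{g\mu^2}{2},\tag{5}$$

$$zN\,n_d(1)\to\frac{g\mu^2}{4},\qquad p\to\frac1{I_0(g\mu)} .\tag{6}$$

These are the equations of the mean-field XY model with coupling $g$. For $g\le2$ one has $\mu=0$, and the stripes are intact. For $g>2$ one has $\mu>0$: pairs appear, and the stripes break. The instability thus occurs at

$$k_BT^*(L)=\frac{5|J_a|}{\ln(L/2)} .\tag{7}$$

Just above it,

$$\Phi\simeq\tfrac14(g-2)^2,\qquad zNn_d(1)\simeq\tfrac12(g-2),\qquad 1-p\simeq g-2 .$$

The transition is continuous, with a jump in the second derivative of the limiting free energy.

The origin of Eq. (5) is simple. Each pair forbids two steps, so $P$ pairs reduce the meandering weight by $e^{-2zP}$. On the other hand, $k$ pairs may be annihilated and $k$ created elsewhere, with weight $(z^3P)^k(z^3L)^k/(k!)^2$. Setting $n=zP$ and summing over $k$, one is led to maximize

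$$\varphi(n)=\ln I_0\big(2\sqrt{gn}\big)-2n,\qquad n\ge0 .\tag{8}$$

For $g>0$ this function is strictly concave, since $I_0(2\sqrt x)=\prod_k(1+4x/j_k^2)$, with $j_k$ the positive zeros of the Bessel function $J_0$. Its slope at $n=0$ is $g-2$. Its unique maximum is at $n=g\mu^2/4$ and equals $\Phi(g)$. The competition resembles the binding of two walls by a contact attraction [6], but here the attraction grows with $L$.

In terms of the concentration, the range of the theorem is $\Theta^{-5/4}\ll L\ll\Theta^{-15/4}$. At $\Theta=0.1$ these two scales are about 18 and 5600, and they enclose all sizes simulated in Refs. [1,2]. For $L=20,40,80,160$, Eq. (7) gives $k_BT^*/|J_a|=2.17,\ 1.67,\ 1.36,\ 1.14$. A straight line in $1/L$ through the values at 40 and 80 extrapolates to 1.04, and one through those at 80 and 160 to 0.93. The procedure of Ref. [1] thus yields a value near one when applied to a function which tends to zero. This comparison is only indicative, because $z$ is not small at these sizes.

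We now prove the theorem.

### B. Upper bound

To obtain Eq. (6) along with Eq. (5), we multiply $V(S,S')$ by $e^{\alpha zP(S)}$, and by a further factor $e^\beta$ if there is no dislocation, with $|\alpha|,|\beta|\le1$. Call the resulting partition function $Z(\alpha,\beta)$. It is at most $|\Omega|$ times the $M$-th power of the largest row sum.

Fix $S$, with $P$ pairs and with $P'$ gaps of length three between consecutive defects. We bound its row sum by summing independently over kinks, other neutral blocks, and dislocations.

*Kinks.* Each defect makes a step $0$ or $\pm1$, with weight $1$ or $z$. The defects split into $N-P$ maximal runs with spacing two. Within a run, the steps must be non-decreasing from left to right. A run with at least two members therefore has weight at most $(1-z)^{-2}\le(1+2z)e^{Cz^2}$, and there are at most $P$ such runs.

At most $2P$ gaps of length three touch these runs. From the other gaps of length three, one can select at least one third so that no two share a defect. The two defects at a selected gap cannot both step inwards. Their weight is thus at most $(1+2z)^2-z^2\le(1+2z)^2e^{-z^2/2}$. Dropping all other restrictions, the kinks contribute at most

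$$(1+2z)^N\exp\big(-2zP+Cz^2P-z^2P'/6\big).\tag{9}$$

*Other neutral blocks.* By (a) and (d), their weights add up to at most $2z^3N+Cz^4N$. The sum over sets of them is bounded by the exponential of this quantity. This replaces $(1+2z)^N$ in Eq. (9) by $w^Ne^{Cz^4N}$.

*Dislocations.* By (a) and (c), treating $d=2$, $d=3$ and $d\ge4$ in turn, the total weights of creating and annihilating blocks obey

$$A_+\le z^3L(1+Cz),\qquad A_-\le z^3P(1+Cz)+Cz^5P'+Cz^7N .\tag{10}$$

Both kinds occur equally often, by (b) and because $N$ is fixed. Their contribution is thus at most

$$e^\beta+\sum_{k\ge1}\frac{(A_+A_-)^k}{(k!)^2}=e^\beta-1+I_0\big(2\sqrt{A_+A_-}\big).\tag{11}$$

Now put $n=zP+Cz^3P'$, with the constant of Eq. (10). For small $z$, the term $-z^2P'/6$ in Eq. (9) is less than or equal to $-3Cz^3P'$. The row sum is therefore at most

$$w^Ne^{Cz^4N}e^{-(2-\alpha-Cz)n}\Big[e^\beta-1+I_0\Big(2\sqrt{z^5L(1+Cz)(n+Cz^5N)}\Big)\Big].\tag{12}$$

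By assumption, $z^4N\to0$ and $\ln|\Omega|/M\to0$. Since $I_0(y)\le e^y$, the supremum of (12) over $n$ is attained in a bounded range. Writing $f_L(\alpha,\beta)=M^{-1}\ln Z(\alpha,\beta)-N\ln w$, we obtain

$$\limsup f_L(\alpha,\beta)\le F(\alpha,\beta)=\max_{n\ge0}\Big\{\ln\big[e^\beta-1+I_0(2\sqrt{gn})\big]-(2-\alpha)n\Big\}.\tag{13}$$

The next subsection shows that $\liminf f_L(0,0)\ge F(0,0)=\Phi(g)$, which proves Eq. (5).

Equation (6) then follows. The function $F$ is differentiable at the origin, because the maximizer is unique there. The $f_L$ are convex, so their derivatives at the origin lie between their left and right difference quotients. By Eqs. (5) and (13), these derivatives converge to those of $F$. The derivatives of $f_L$ are $z\langle P\rangle$ and $p$, and those of $F$ are the limits in Eq. (6).

### C. Lower bound

Since $V$ is symmetric and $M$ is even, $Z^{1/M}$ is at least the largest eigenvalue of any principal submatrix of $V$. If some sites are fixed to given spin values, the submatrix is a tensor product over the arcs between them.

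First consider a *box* of $b$ sites between two fixed opposite spins, holding one defect. Let $\psi(i)\propto\sin[\pi i/(b+1)]$ be normalized and extended by zero outside the box. Then

$$\sum_i\psi(i)\psi(i+d)=1-\tfrac12\|\psi(\cdot+d)-\psi\|^2\ge1-\frac{\pi^2d^2}{2b^2}.$$

The largest eigenvalue of the box is therefore at least $w-Cz/b^2$.

Hence any even number $N'\le N$ of defects can be stored in boxes on a fraction $\eta$ of the ring, with eigenvalue at least

$$w^{N'}\exp\big[-CzN^3/(\eta L)^2\big]=w^{N'}\,[1-o(1)].\tag{14}$$

This is where $N\ll L^{11/15}$ is needed. For $g\le2$, Eq. (14) with $N'=N$ finishes the proof.

For $g>2$, fix $n>0$ and a small $\eta>0$. Let $2h$ be the largest even integer not exceeding $\min(N,z^{-3/2})$, and note that $\gamma=zh\to\infty$. We put $2h$ defects on a segment of $L_1=\lfloor(1-\eta)L\rfloor$ sites with fixed $+$ spins at both ends. The other defects are stored in boxes.

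The segment has $h$ minus clusters. Let $Y+h$ be its number of minus spins. As trial vector we take the indicator function of

$$\Gamma=\{Y\le Y_0\},\qquad Y_0=\lfloor zh^2/n\rfloor .$$

The eigenvalue of the segment is then at least the average of $\sum_{S'\in\Gamma}V(S,S')$ over uniformly chosen $S\in\Gamma$. All terms are non-negative, so it suffices to bound this sum for typical $S$.

*Typical configurations.* With $Q=L_1-4h-1$, the number of configurations with given $Y$ is

$$\mathcal N(Y)=\binom{Y+h-1}{h-1}\binom{Q-Y+h}{h},$$

and therefore

$$\frac{\mathcal N(Y-1)}{\mathcal N(Y)}=\frac{Y}{Y+h-1}\cdot\frac{Q-Y+h+1}{Q-Y+1}.\tag{15}$$

The ratio increases with $Y$. Because $h\ll Y_0\ll Q$, it equals $1-(n/\gamma)[1+o(1)]$ when $Y_0-Y=o(Y_0)$. Thus $n(Y_0-Y)/\gamma$ has an exponential distribution in the limit. With probability tending to one,

$$\gamma^{3/4}\le Y_0-Y\le\gamma^{5/4}\ll Y_0 .\tag{16}$$

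Given $Y$, each minus cluster has length one with probability $(h-1)/(Y+h-1)\simeq n/\gamma$, and these events are pairwise negatively correlated. Their number has mean $(n/z)[1+o(1)]$ and variance at most its mean. The expected number of plus clusters of length one is $O(h^2/Q)\to0$. By Chebyshev's inequality, a typical $S$ therefore satisfies Eq. (16) and $zP=n+o(1)$.

*The row sum.* Fix such an $S$ and an integer $k\ge0$. Choose $k$ places for an elementary annihilation and $k$ places for an elementary creation, on disjoint arcs of five sites. There are $P$ possible places of the first kind and $L_1-O(h)$ of the second, and each overlaps a bounded number of others. The number of choices is thus $(PL_1)^k(k!)^{-2}[1-o(1)]$.

In addition, let every defect choose a step $0,\pm1$ with weight $1,z,z$. Steps towards a partner at distance two, or onto an end site, are excluded. A defect with $r\le2$ excluded steps has weight $1+(2-r)z\ge(1+2z)e^{-rz}$. The total weight of the steps is therefore at least $(1+2z)^{2h}e^{-z(2P+2)}$.

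We normalize these weights, so that the steps become independent random variables, and discard three events.

1. Two defects at distance three step towards each other. This has probability $O(z^2h)\to0$.
2. A defect on or next to one of the chosen arcs moves. This has probability $O(kz)\to0$.
3. The steps change $Y$ by more than $\gamma^{3/4}/2$. The change has mean $O(1)$ and variance $O(\gamma)$, so this probability also tends to zero.

Each remaining choice gives an allowed $S'$. It lies in $\Gamma$ by Eq. (16), since the dislocations change $Y$ by at most $6k$. Its cost is $6k$ plus the number of steps. Different choices give different $S'$, because the chosen arcs mark exactly the charged blocks.

Since $z^3h\to0$, we may replace $(1+2z)^{2h}$ by $w^{2h}$. For any fixed $k_0$, the eigenvalue of the segment is thus at least

$$[1-o(1)]\,w^{2h}e^{-2n}\sum_{k=0}^{k_0}\frac{[(1-\eta)gn]^k}{(k!)^2}.\tag{17}$$

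We multiply by Eq. (14) and let $L\to\infty$, then $k_0\to\infty$ and $\eta\to0$. This gives $\liminf f_L(0,0)\ge\varphi(n)$ for every $n>0$, and completes the proof of Theorem 1.

## IV. Beyond low concentration

### A. Bounds on the temperature of the instability

At fixed $\Theta$ and very large $L$, the entropic repulsion of the stripes is no longer negligible, and Eq. (14) fails. The logarithmic decrease of the temperature persists, however.

Let $V_0$ be the transfer matrix restricted to transitions without dislocations, and let $Z_0=\mathrm{Tr}\,V_0^M$. We call the dislocations between two chains *bound within $R$* if they can be split into neutral groups, each lying in an arc of $R$ sites.

**Theorem 2.** *Fix $0<\Theta<1/2$ and let $M\ge L$. There are constants $c,C,z_0>0$, depending only on $\Theta$, such that at every temperature*

$$1-p\le Cz^6L^2,\tag{18}$$

$$p\le\exp(-cz^5L)\qquad\text{if }z^5L\ge C .\tag{19}$$

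*If $z^5L\ge C$ and $z\le z_0$, then also*

$$Z\ge Z_0\exp(cz^5LM),\tag{20}$$

*and the bound (19) holds even for the probability that the dislocations between two given chains are absent or bound within $c/z$.*

For large $L$, any temperature $T^*$ at which $p=1/2$ therefore satisfies

$$\frac{3|J_a|}{\ln L+C}\le k_BT^*\le\frac{5|J_a|}{\ln L-C}.\tag{21}$$

The last part of the theorem shows that the loss of stripes is not due to rare local rearrangements. Dislocations which compensate each other at a fixed distance have weight of order $z^6$ per site, and would matter only at $z^6L\sim1$. Moreover, by Eq. (20), the array of unbroken stripes has a higher free energy per site than the true equilibrium state at every low temperature.

### B. Probability of a given set of dislocations

Write $V=\sum_XV_X$, where $X$ runs over the possible sets of dislocations, specified by their positions and contents, and $V_\emptyset=V_0$. Undoing $X$ maps $S'$ injectively to some $S''\in\Omega$, and $V_X(S,S')=z^{D(X)}V_0(S,S'')$ whenever the left side is non-zero. Hence $V_X=z^{D(X)}\tilde VU$, where $U$ is a partial permutation matrix and $0\le\tilde V\le V_0$ entrywise.

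For even $M$, the Schatten norm $\|A\|_M=[\mathrm{Tr}(AA^t)^{M/2}]^{1/M}$ increases with the entries of a non-negative matrix $A$. Thus $\|V_X\|_M\le z^{D(X)}Z_0^{1/M}$. Hölder's inequality, used as in the chessboard estimates of Ref. [7], gives

$$\mathrm{Prob}(X)=\frac{\mathrm{Tr}(V_XV^{M-1})}{Z}\le z^{D(X)}\Big(\frac{Z_0}{Z}\Big)^{1/M}.\tag{22}$$

By (a), at most $C^D$ blocks of cost $D$ start at a given site, even when $S$ is not prescribed. For small $z$, the dislocations starting at a given site thus have total weight at most $Cz^3$.

A non-empty $X$ has at least two members, and $Z_0\le Z$. Therefore

$$1-p\le e^{Cz^3L}-1-Cz^3L .$$

This proves Eq. (18) for small $z$ and $z^3L\le1$. In all other cases Eq. (18) holds trivially for large enough $C$.

Similarly, for $R\le1/z$, the non-empty neutral groups within arcs of $R$ sites have total weight at most $Cz^3L(e^{Cz^3R}-1)\le Cz^6RL$. By Eq. (22), the probability that all dislocations are absent or bound within $R$ is at most

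$$e^{Cz^6RL}(Z_0/Z)^{1/M}.$$

For $z\le z_0$, the remaining claims of the theorem therefore follow from Eq. (20), taking $R$ to be a small multiple of $1/z$.

### C. Insertion of dislocations

We prove Eq. (20) by inserting local patterns, in the spirit of Kesten's pattern theorem [8]. The insertions have to be coordinated so that every chain keeps $N$ defects.

Divide the ring into $\lfloor L/\ell\rfloor$ windows of $\ell$ sites. Call a window *rich* if it holds at least 12 defects, and *roomy* if it holds at most $\ell/2-20$. A window holds at most $(\ell+1)/2$ defects, and the average is close to $\Theta\ell$. We can thus fix $\ell$ so that, for large $L$, every chain has at least $3B$ windows of each kind, with $B\ge cL$. All modifications below leave the two outermost spins of a window unchanged.

*Frozen windows.* Let $\mathcal D$ be the total cost of a configuration, and let $\langle\cdot\rangle_0$ denote the average without dislocations. Straight stripes give $Z_0(z)\ge|\Omega|$. The row sum bound and (a) give $Z_0(2z)\le|\Omega|e^{CzLM}$. By Jensen's inequality,

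$$\langle\mathcal D\rangle_0\ln2\le\ln\frac{Z_0(2z)}{Z_0(z)}\le CzLM .\tag{23}$$

Group the chains into disjoint slabs of $4\tau+1$ chains, with $\tau=\lfloor\epsilon/z\rfloor$. A window is *frozen* in a slab if its content is the same in all chains of the slab. Any change costs at least 1/2. By Eq. (23) and translation invariance, the mean number of unfrozen windows in a slab is at most $C\epsilon L$.

Fix $\epsilon$ so small that this number is at most $B/2$, and then $z_0$ so small that $\tau\ge\ell^2$. With probability at least 1/2, a slab is then *good*, meaning that it has at most $B$ unfrozen windows. In each good slab we select, by a fixed rule, two disjoint families of $B$ frozen windows, one rich and one roomy.

*Modifying one window.* Divide the $4\tau$ chain-to-chain steps of the slab into four quarters.

1. In the first quarter, prepare the window by a fixed sequence of $J\le\ell^2$ unit kinks, placed at any $J$ distinct steps. In a rich window, move the second defect up to the third, forming a pair. In a roomy window, push the defects to the left, which leaves at least five equal spins.
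2. At one step of the second quarter, insert an elementary annihilation in a rich window, or an elementary creation in a roomy one.
3. At one step of the third quarter, insert the reverse dislocation.
4. In the last quarter, undo the preparation.

For given positions of the two dislocations, the sum over the positions of the kinks has weight

$$z^6\Big[\binom{\tau}{J}z^J\Big]^2\ge c_1z^6,\tag{24}$$

where $c_1\in(0,1]$ depends only on $\epsilon$ and $\ell$. This uses $\binom\tau J\ge(\tau/J)^J$ and $z\tau\ge\epsilon/2$.

*Modifying a slab.* Put

$$m=\lfloor c_1z^6B\tau/e^3\rfloor,\qquad k=m\tau .$$

For $z^5L\ge C$ we have $m\ge cz^5L\ge1$, and $k\le B$. Choose $k$ windows from each family. Place their dislocations so that each step of the second and third quarters is used by exactly $m$ windows of each family. Every chain then retains $N$ defects.

The total weight of these choices, for one family, is at least

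$$\binom Bk\Big[\frac{k!}{(m!)^\tau}\Big]^2(c_1z^6)^k\ge\Big[\frac Bk\,\frac{\tau^2}{e^2}\,c_1z^6\Big]^k\ge e^k .\tag{25}$$

A good slab thus gains a factor of at least $e^{2m\tau}$.

No configuration is produced twice. The dislocations identify the modified windows, and the original content of each is found in the first chain of its slab, which is unchanged.

There are at least $M/(10\tau)$ slabs. With $G$ the number of good ones, Jensen's inequality gives

$$Z/Z_0\ge\big\langle e^{2m\tau G}\big\rangle_0\ge e^{mM/10},$$

which is Eq. (20).

*Higher temperatures.* It remains to prove Eq. (19) for $z\ge z_0$. Fix all chains except $S'$, and suppose that $S'$ has no dislocation relative to its neighbour $S$. Select disjoint families of $B$ rich and $B$ roomy windows of $S'$, and choose $k$ windows from each. Remove ten consecutive inner defects from each chosen rich window. In each chosen roomy window, push the defects to the left and add ten.

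The weight changes by a factor of at least $z_0^{8k\ell}$. By (b), the modified windows are exactly those in which the defect number now differs from that of $S$ by more than four. A modified chain thus arises from at most $3^{2k\ell}$ original ones, and

$$p\le(3/z_0^4)^{2k\ell}\binom Bk^{-2}\le e^{-2k}\qquad\text{for}\quad k=\big\lfloor B(z_0^4/3)^\ell/e\big\rfloor .\tag{26}$$

Since $k\ge cL$ for large $L$, this completes the proof of Theorem 2.

## V. Summary

The stripe instability of the minimal Ising model with mobile defects has been traced to the annihilation of defect pairs, accompanied by their creation elsewhere in the same chain.

For $L^{1/5}\ll N\ll L^{11/15}$, the free energy, the pair probability and the probability of intact stripes have been obtained exactly. They show a continuous transition at $k_BT=5|J_a|/\ln(L/2)$. At every fixed concentration, the stripes break up at a temperature of order $|J_a|/\ln L$. In contrast to the picture of Refs. [1–3], the infinite system has no range of positive temperatures in which the stripes remain unbroken.

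Two questions are left open. First, at fixed $\Theta$, the coefficient of $|J_a|/\ln L$ has only been confined between 3 and 5. We expect 5, but have not proved it. Second, our bounds do not determine the decay of the spin correlations in the infinite system, nor do they exclude other transitions there. The free-fermion power law of Ref. [1] was derived for the array without dislocations, which is not the equilibrium state by Eq. (20). The arguments of Refs. [4,5] suggest that it is cut off at a finite length when $\Theta$ is small.
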